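\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\J}{\ensuremath{\mathcal J}}
\newcommand{\KR}{\mathrm{KR}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}

\title[Equidivisible pseudovarieties: a short proof]
{A short proof of the characterization of equidivisible
  pseudovarieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Costa proved that a pseudovariety of semigroups $\pv V$
  is equidivisible if and only if it consists of completely simple
  semigroups or satisfies $\pv V=\pv{LI}\malcev\pv V$, and that this
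  equality is equivalent to closure under the two-sided
  Karnofsky--Rhodes expansion. We give a short elementary proof of both
  statements. The difficult implication comes down to one induction on
  the \J-order of a finite semigroup. It uses neither expansions nor
  the decomposition theorem of Rhodes, Tilson and Weil.
\end{abstract}

\maketitle

\section{Introduction}

Finite semigroups are usually classified by means of pseudovarieties,
the classes that contain the subsemigroups, quotients and finite direct
products of their members. Much of the information on a pseudovariety
$\pv V$ is encoded in its free pro-$\pv V$ semigroups $\Om AV$ over
finite alphabets~$A$. For this theory we refer to the books
\cite{Almeida,RS}.

A semigroup is \emph{equidivisible} if, as in a free semigroup, two
factorizations of an element always have a common refinement. The
notion goes back to Levi~\cite{Levi}, and McKnight and Storey~\cite{MS}
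showed that completely simple semigroups have this property. A
pseudovariety $\pv V$ is called \emph{equidivisible} when $\Om AV$ is
equidivisible for every finite alphabet~$A$.

Almeida and Costa \cite[Theorem~8.3 and Corollary~8.4]{AC} determined
these pseudovarieties. Apart from those consisting of completely simple
semigroups, they are the solutions of $\pv V=\pv{LI}\malcev\pv V$, where
$\pv{LI}$ is the pseudovariety of locally trivial semigroups and
$\malcev$ is the Mal'cev product. Equivalently, they are the
pseudovarieties closed under the two-sided Karnofsky--Rhodes expansion,
or under a quotient of it, the two-sided connected expansion. The
result is used, for instance, in~\cite{ACCZ}.

The hard part is to show that equidivisibility forces these closure
properties, and in~\cite{AC} this takes two stages. First, a sequence of
transition edges in a two-sided Cayley graph is attached to each
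pseudoword, and an auxiliary expansion is used to factorize pseudowords
at those edges. A term by term comparison of two such sequences,
together with a change of alphabet and Reiterman's theorem, gives
closure under the Karnofsky--Rhodes expansion. The second stage reaches
the Mal'cev product through its decomposition into iterated two-sided
semidirect products, a deep theorem of Rhodes, Tilson and
Weil~\cite{RT,RW}.

We prove the whole characterization (Theorem~\ref{t:main}), replacing
both stages by one direct argument (Proposition~\ref{p:lifting}). Let
$T$ be a finite semigroup with an $\pv{LI}$-morphism into a member of
$\pv V$, and let $u$ and $v$ be pseudowords that are equal over $\pv V$.
We cut $u$ and $v$ where the values \emph{in $T$} of their prefixes stop
being strictly \J-above the value of~$u$. Induction and equidivisibility
show that the two cuts agree. This fact and its dual give, by a one-line
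computation, that $u$ and $v$ have the same value in~$T$. Closure under
the expansions is then a consequence, because their projections are
$\pv{LI}$-morphisms. The separate study of completely regular
pseudovarieties made in~\cite{AC} is not needed either.

Several ingredients are borrowed. Section~\ref{s:expansions} is a
condensed version of the argument of~\cite{AC} for the easier direction.
The indecomposability of letters, and the idea of comparing two marked
factorizations by equidivisibility, also come from that paper. Induction
on the \J-order, with words cut at the letter where the \J-class drops,
is a method of Sch\"utzenberger~\cite{Sch65,Sch76}. Place and
Zeitoun~\cite{PZ} use it, together with equations of the form
$z^\omega z'z^\omega=z^{\omega+1}$, in their elementary treatment of
unambiguous polynomial closure, the counterpart for languages of the
operator $\pv V\mapsto\pv{LI}\malcev\pv V$~\cite{Pin}. Finally, Almeida
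and Costa later characterized the finitely generated letter
super-cancellative equidivisible profinite semigroups by a lifting
property relative to the Karnofsky--Rhodes expansion~\cite{AC2}.
Proposition~\ref{p:lifting} is a lifting property of a similar kind,
proved directly for arbitrary $\pv{LI}$-morphisms.

\section{Preliminaries}

Three pseudovarieties play a role:
\begin{itemize}
\item $\pv S$, of all finite semigroups;
\item $\pv{LI}$, of the finite semigroups in which $eye=e$ for every
  idempotent $e$ and every element~$y$;
\item $\pv{CS}$, of the finite completely simple semigroups, that is,
  the finite semigroups in which each element is a factor of every
  other.
\end{itemize}
Recall that $\pv{CS}$ satisfies $(xy)^\omega x=x=x(yx)^\omega$.

We write $S^I$ for the semigroup $S$ with a new identity $I$ adjoined,
as an isolated point if $S$ is topological. Homomorphisms are extended
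by $I\mapsto I$, and the empty word is identified with~$I$. Prefixes,
suffixes and factors are taken in~$S^I$. An element of $S$ is
\emph{indecomposable} if it is not a product of two elements of~$S$.
Equidivisibility of $S$ means that, whenever $uv=xy$ in~$S$, some
$t\in S^I$ satisfies
\begin{equation}\label{eq:equidiv}
  (ut=x\ \text{ and }\ v=ty)
  \qquad\text{or}\qquad
  (xt=u\ \text{ and }\ y=tv).
\end{equation}
The same then holds for $u,v,x,y\in S^I$, the additional cases being
trivial.

We write $p>_{\J}s$ if $p$ is a factor of $s$ and $s$ is not a factor
of~$p$. Finite monoids are \emph{stable}: if $p$ is a prefix of $s$ and
$s$ is a factor of $p$, then $s$ is a prefix of~$p$; and dually for
suffixes.

A homomorphism $\pi\colon T\to S$ of finite semigroups is an
\emph{$\pv{LI}$-morphism} if the preimage of each idempotent is locally
trivial, that is, if
\begin{equation}\label{eq:LI}
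  e^2=e\ \text{ and }\ \pi(y)=\pi(e)\quad\Longrightarrow\quad eye=e
\end{equation}
for all $e,y\in T$, and hence for all $e,y\in T^I$. The \emph{Mal'cev
product} $\pv{LI}\malcev\pv V$ is the pseudovariety generated by the
finite semigroups that have an $\pv{LI}$-morphism into a member
of~$\pv V$. It contains~$\pv V$.

All alphabets are finite. On $\Om AV$ we need only the following basic
facts. It is a compact Hausdorff semigroup in which the image of $A^+$ is
dense, and continuous homomorphisms into members of $\pv V$ separate its
points. Every map from $A$ to a pro-$\pv V$ semigroup extends uniquely to
a continuous homomorphism on $\Om AV$. The finite continuous homomorphic
images of $\Om AV$ belong to~$\pv V$.

\section{The two-sided Karnofsky--Rhodes and connected expansions}
\label{s:expansions}

Let $\varphi$ be a homomorphism from $A^+$ onto a finite semigroup~$S$.
The \emph{two-sided Cayley graph} $\Gamma_\varphi$ has vertex set
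$S^I\times S^I$ and, for all $r,s\in S^I$ and $a\in A$, an edge
\[
  (r,\varphi(a)s)\xrightarrow{\ a\ }(r\varphi(a),s).
\]
A word $w\in A^+$ labels a path $p_w$ from $(I,\varphi(w))$ to
$(\varphi(w),I)$, whose vertices are the pairs
$(\varphi(w_1),\varphi(w_2))$ with $w=w_1w_2$. Call strongly connected
components simply \emph{components}, and call an edge joining two
distinct components a \emph{transition edge}. Let $E(w)$ be the set of
transition edges in $p_w$, and let $C(w)$ be the set of components that
$p_w$ meets. For $u,v\in A^+$, put
\begin{align*}
  u\equiv v&\iff\varphi(u)=\varphi(v)\text{ and }E(u)=E(v),\\
  u\approx v&\iff\varphi(u)=\varphi(v)\text{ and }C(u)=C(v).
\end{align*}
The quotients $S^{\KR}=A^+/{\equiv}$ and $S^C=A^+/{\approx}$ are the
\emph{two-sided Karnofsky--Rhodes expansion} (see~\cite{Elston}) and the
\emph{two-sided connected expansion}~\cite{AC}. A pseudovariety is
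\emph{closed} under one of them if it contains that expansion of each of
its members~$S$, for every choice of $A$ and~$\varphi$. The next lemma
collects known facts.

\begin{Lemma}\label{l:expansions}
  The relations $\equiv$ and $\approx$ are congruences of finite index,
  $S^C$ is a quotient of $S^{\KR}$, and the projection $S^{\KR}\to S$ is
  an $\pv{LI}$-morphism.
\end{Lemma}

\begin{proof}
  The indices are finite because $\Gamma_\varphi$ is finite. For
  $g,h\in S^I$, the map $(r,s)\mapsto(gr,sh)$ defines a label-preserving
  endomorphism $\gamma\mapsto g\gamma h$ of $\Gamma_\varphi$, and
  $p_{uv}$ is the path $p_u\varphi(v)$ followed by $\varphi(u)p_v$. An
  endomorphism maps each component into a component, so only transition
  edges can be mapped to transition edges. Hence, given $\varphi(u)$ and
  $\varphi(v)$, the set $C(uv)$ is determined by $C(u)$ and $C(v)$, and
  the set $E(uv)$ by $E(u)$ and $E(v)$. Thus both relations are
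  congruences. The members of $C(w)$ are the components of
  $(I,\varphi(w))$ and of the targets of the edges in $E(w)$, so
  $u\equiv v$ implies $u\approx v$.

  If $\varphi$ maps $x,y,z\in A^+$ to the same idempotent~$e$, then
  $p_{xyz}$ is obtained from $p_{xz}$ by inserting the closed path
  $ep_ye$ at the vertex $(e,e)$. A closed path has no transition edges,
  so $xyz\equiv xz$. Therefore the preimage of $e$ in $S^{\KR}$ satisfies
  the identity $xyz=xz$, and is locally trivial.
\end{proof}

\begin{Prop}\label{p:connected}
  A pseudovariety $\pv V$ closed under the two-sided connected expansion
  is equidivisible and is not contained in $\pv{CS}$.
\end{Prop}

\begin{proof}
  Suppose that $uv=xy$ in $F=\Om AV$. For a continuous homomorphism
  $\varphi$ from $F$ onto some $S\in\pv V$, let $X_\varphi$ be the closed
  set of all $t\in F^I$ for which \eqref{eq:equidiv} holds after applying
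  $\varphi$.

  We claim that $X_\varphi$ is nonempty. Form $S^C$ from the homomorphism
  $A^+\to S$ induced by~$\varphi$. As $S^C\in\pv V$, the quotient map
  $A^+\to S^C$ extends continuously to~$F$, and $\varphi$ factors through
  this extension. Choose $u_0,v_0,x_0,y_0\in A^+$ with the same images in
  $S^C$ as $u,v,x,y$. Then $u_0v_0\approx x_0y_0$. The vertex
  $(\varphi(u),\varphi(v))$ lies on $p_{u_0v_0}$, so its component meets
  $p_{x_0y_0}$, a path that passes through $(\varphi(x),\varphi(y))$.
  Hence there is a possibly empty path from one of these two vertices to
  the other, and its label gives an element of $X_\varphi$.

  Any two such homomorphisms $\varphi_1,\varphi_2$ factor through a
  third, $\varphi=(\varphi_1,\varphi_2)$, and
  $X_\varphi\subseteq X_{\varphi_1}\cap X_{\varphi_2}$. By compactness,
  some $t$ lies in every $X_\varphi$. This $t$ satisfies
  \eqref{eq:equidiv}: otherwise the first alternative would fail under
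  some $\varphi_1$ and the second under some $\varphi_2$, and then
  $t\notin X_{(\varphi_1,\varphi_2)}$.

  For the last assertion, take $A=\{a\}$ and $S=\{1\}$. No edge enters
  $(I,1)$ or leaves $(1,I)$, so $p_{a^n}$ meets the component of $(1,1)$
  exactly when $n\geq2$. Thus $a^2$ is not a factor of $a$ in $S^C$, and
  $S^C\in\pv V\setminus\pv{CS}$.
\end{proof}

\section{Completely simple semigroups and indecomposable letters}

The first lemma of this section is a special case of a result
of~\cite{MS}. The second appears within the proof of
\cite[Proposition~6.3]{AC}, where it is derived from the classification
of the equidivisible pseudovarieties of completely regular semigroups.

\begin{Lemma}\label{l:CS}
  Every pseudovariety $\pv V\subseteq\pv{CS}$ is equidivisible.
\end{Lemma}

\begin{proof}
  If $uv=xy$ in $\Om AV$, then $t=v(uv)^{\omega-1}x$ satisfies
  $ut=(xy)^\omega x=x$ and $ty=v(uv)^\omega=v$.
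\end{proof}

\begin{Lemma}\label{l:letters}
  If\/ $\pv V$ is equidivisible and is not contained in $\pv{CS}$, then
  every letter of $A$ is indecomposable in $\Om AV$.
\end{Lemma}

\begin{proof}
  Suppose that some letter is a product of two elements, and let
  $F=\Om{\{a,b\}}V$. The continuous homomorphism $\Om AV\to F$ that sends
  every letter to $ab$ takes its values in the closed ideal $F^IabF^I$.
  So $a\cdot b=xy$ for some $x,y$ in this ideal. By equidivisibility, $x$
  is a prefix of $a$ or $y$ is a suffix of~$b$. In either case, one of
  the letters $a,b$ is a factor of the other in~$F$. These letters can be
  mapped to any two elements of a semigroup $S\in\pv V$, so each element
  of $S$ is a factor of every other. Hence $\pv V\subseteq\pv{CS}$, a
  contradiction.
\end{proof}

\section{Characterization of equidivisible pseudovarieties}

A word that is not in a given prefix-closed set leaves that set at a
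well-defined letter. The next two lemmas extend the existence of this
letter to pseudowords, and its uniqueness to equidivisible semigroups.

\begin{Lemma}\label{l:existence}
  Let $P$ be a clopen subset of $M=(\Om AS)^I$ containing~$I$. Every
  $w\in M\setminus P$ has a factorization $w=w_1aw_2$ with $a\in A$,
  $w_1\in P$, $w_1a\notin P$ and $w_2\in M$.
\end{Lemma}

\begin{proof}
  The elements with such a factorization form the compact set
  \[
    \bigcup_{a\in A}\{x\in P: xa\notin P\}\,aM.
  \]
  It contains every finite word outside $P$, as one sees by taking the
  shortest prefix outside~$P$. These words are dense in the open set
  $M\setminus P$.
\end{proof}

\begin{Lemma}\label{l:uniqueness}
  Let $F$ be an equidivisible semigroup and let $Q\subseteq F^I$ be
  closed under taking prefixes. Suppose that $xay=x'by'$, where
  $a,b\in F$ are indecomposable, $y,y'\in F^I$, $x,x'\in Q$ and
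  $xa,x'b\notin Q$. Then $x=x'$, $a=b$ and $y=y'$.
\end{Lemma}

\begin{proof}
  Note first that, if $ay=tw$ with $t\in F$ and $w\in F^I$, then
  \begin{equation}\label{eq:first-letter}
    t=ar\quad\text{and}\quad y=rw\qquad\text{for some }r\in F^I.
  \end{equation}
  Indeed, the other alternative given by equidivisibility is $a=tr$ and
  $w=ry$. It forces $r=I$, so that \eqref{eq:first-letter} holds again.

  By equidivisibility and symmetry, we may assume that $x'=xt$ and
  $ay=tby'$ for some $t\in F^I$. If $t\neq I$, then
  \eqref{eq:first-letter} makes $xa$ a prefix of $x'\in Q$, which is
  impossible. So $x=x'$ and $ay=by'$. Now \eqref{eq:first-letter} gives
  $b=ar$ and $y=ry'$, and $r=I$ because $b$ is indecomposable.
\end{proof}

We come to the key step.

\begin{Prop}\label{p:lifting}
  Let $\rho$ be a homomorphism from $\Om AS$ onto an equidivisible
  semigroup $F$ that maps the letters to distinct indecomposable
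  elements. Let $\pi\colon T\to S$ be an $\pv{LI}$-morphism of finite
  semigroups and let $\psi\colon\Om AS\to T$ be a continuous
  homomorphism. If $\pi\circ\psi$ factors through $\rho$, then so
  does~$\psi$.
\end{Prop}

\begin{proof}
  Call $s\in T^I$ \emph{rigid} if $\psi(u)=s$ and $\rho(u)=\rho(v)$ imply
  $\psi(v)=s$, for all $u,v\in(\Om AS)^I$. We must show that every
  element is rigid. This is clear for~$I$. By induction on the \J-order
  of $T^I$, it suffices to prove that $s\in T$ is rigid assuming that all
  elements strictly \J-above $s$ are rigid.

  Suppose that $\psi(u)=s$ and $\rho(u)=\rho(v)$, and let $t=\psi(v)$.
  The set
  \[
    P=\{w\in(\Om AS)^I:\psi(w)>_{\J}s\}
  \]
  is clopen and closed under taking factors, and it contains $I$ but
  not~$u$. By the induction hypothesis, $P=\rho^{-1}(\rho(P))$. Hence
  $v\notin P$ and, since $\rho$ is onto, $\rho(P)$ is also closed under
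  taking factors.

  Lemma~\ref{l:existence} gives factorizations $u=u_1au_2$ and
  $v=v_1bv_2$ with $a,b\in A$, $u_1,v_1\in P$ and $u_1a,v_1b\notin P$.
  Applying Lemma~\ref{l:uniqueness} to their images under $\rho$, with
  $Q=\rho(P)$, we get
  \[
    \rho(u_1)=\rho(v_1),\qquad a=b,\qquad\rho(u_2)=\rho(v_2).
  \]
  As $\psi(u_1)$ is rigid, $u_1a$ and $v_1b$ have the same image $p$
  under~$\psi$. Thus $s=p\,\psi(u_2)$ and $t=p\,\psi(v_2)$, where
  $\pi(\psi(u_2))=\pi(\psi(v_2))$ because $\pi\circ\psi$ factors
  through~$\rho$. The prefix $p$ of $s$ is not strictly \J-above $s$, so
  stability gives $p=sr$ for some $r\in T^I$. The elements
  $z=r\psi(u_2)$ and $z'=r\psi(v_2)$ then satisfy
  \[
    sz=s,\qquad sz'=t,\qquad\pi(z)=\pi(z').
  \]
  In particular, $t\in sT^I$. The hypotheses and the set $P$ are
  left-right symmetric, so the dual argument yields $t\in T^Is$.

  Choose $n\geq1$ such that $e=z^n$ is idempotent. Then $se=s$, and
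  $te=t$ because $t\in T^Is$. Since $\pi(z^{n-1}z')=\pi(e)$, we obtain
  from \eqref{eq:LI}
  \[
    t=te=sz'e=s\,(e\,z^{n-1}z'\,e)=se=s.\qedhere
  \]
\end{proof}

The theorem of Almeida and Costa now follows.

\begin{Thm}\label{t:main}
  For a pseudovariety of semigroups $\pv V$, the following are
  equivalent:
  \begin{enumerate}
  \item\label{i:1} $\pv V$ is equidivisible and
    $\pv V\not\subseteq\pv{CS}$;
  \item\label{i:2} $\pv V=\pv{LI}\malcev\pv V$;
  \item\label{i:3} $\pv V$ is closed under the two-sided
    Karnofsky--Rhodes expansion;
  \item\label{i:4} $\pv V$ is closed under the two-sided connected
    expansion.
  \end{enumerate}
  Consequently, $\pv V$ is equidivisible if and only if it is contained
  in $\pv{CS}$ or satisfies the equivalent conditions
  \eqref{i:2}--\eqref{i:4}.
\end{Thm}

\begin{proof}
  The implications
  \eqref{i:2}$\Rightarrow$\eqref{i:3}$\Rightarrow$\eqref{i:4} follow from
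  Lemma~\ref{l:expansions}, and \eqref{i:4}$\Rightarrow$\eqref{i:1} is
  Proposition~\ref{p:connected}.

  Assume \eqref{i:1}. To prove \eqref{i:2}, we must show that
  $T\in\pv V$ whenever $T$ is finite and there is an $\pv{LI}$-morphism
  $\pi\colon T\to S$ with $S\in\pv V$. Choose an alphabet $A$ and a
  continuous homomorphism $\psi$ from $\Om AS$ onto~$T$, and let
  $\rho\colon\Om AS\to\Om AV$ be the natural projection. The images of
  the letters under $\rho$ are distinct because $\pv V$ is nontrivial,
  and they are indecomposable by Lemma~\ref{l:letters}. Moreover,
  $\pi\circ\psi$ factors through $\rho$ because $S\in\pv V$. By
  Proposition~\ref{p:lifting}, $\psi=\theta\circ\rho$ for a homomorphism
  $\theta$ from $\Om AV$ onto~$T$. As a continuous surjection between
  compact Hausdorff spaces, $\rho$ is a quotient map. So $\theta$ is
  continuous, and $T\in\pv V$.

  The last assertion follows from these equivalences and
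  Lemma~\ref{l:CS}.
\end{proof}

The implication \eqref{i:3}$\Rightarrow$\eqref{i:2} does not mention
equidivisibility, and it is the one for which \cite{AC} invokes the
theorem of Rhodes, Tilson and Weil. The cycle above gives it an
elementary proof as well.

\end{document}
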